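\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,hyperref,geometry}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}

\newcommand{\MIC}{\mathrm{MIC}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\HdR}{\mathrm{H}_{\mathrm{dR}}}
\newcommand{\RdR}{\mathbf{R}_{\mathrm{dR}}}
\newcommand{\Hod}{\mathrm{Hod}}
\newcommand{\geom}{\mathrm{geom}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}

\title[Families of de Rham $K(\pi,1)$ varieties]{Tannakian duality and Gauss-Manin connections for families of de Rham $K(\pi,1)$ varieties}
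\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X/S$ be a smooth projective family with connected fibers over a smooth affine complex variety. We prove that relative de Rham cohomology can be computed inside the ind-category of coherent relative connections if and only if the fibers are de Rham $K(\pi,1)$. The dimensions of the base and of the fibers are arbitrary, and no section is needed. When $S$ is a curve and a section is given, we show that this category is the representation category of the relative differential fundamental group $\pi(X/S)$, and we recover the Gauss-Manin connection from a connection on $\pi(X/S)$. For towers of curves of positive genus and abelian varieties over any smooth base, we also compare with the geometric relative fundamental group. These results extend a theorem of Hai, Bao and Bao on one-parameter families of curves.
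\end{abstract}

\maketitle

\section{Introduction}
A connected CW complex is a $K(\pi,1)$ exactly when its fundamental group computes the cohomology of all local systems. Each fundamental group of algebraic geometry has its own version of this property; the \'etale one is discussed in \cite{Ach17}. Let $Y$ be a smooth connected variety over an algebraically closed field $k$ of characteristic zero, and let $\pi(Y)$ be the Tannakian group of vector bundles with flat connection on $Y$. One calls $Y$ \textit{de Rham $K(\pi,1)$} if the maps
$$\HH^i(\pi(Y),V)\longrightarrow \HdR^i(Y,\mathcal V)$$
are bijective for all $i$ and all such bundles $\mathcal V$, with fiber $V$. Affine curves and projective curves of positive genus have this property \cite{EH06,BHT25}, and so do abelian varieties \cite{BN26}. For complex projective varieties the notion is topological, and is closely related to the algebraically good groups of \cite{KPT09}.

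Now let $f:X\longrightarrow S$ be smooth and projective with connected fibers. Esnault asked whether the Gauss-Manin connections of $f$ can be read off from the cohomology of differential fundamental groups. The case of a function field as base was studied in \cite{EH06}. Hai, Bao and Bao \cite{HBB26} take for $S$ an affine curve and assume that $f$ has a section. They use the relative group $\pi(X/S)$, which classifies quotients of vector bundles with relative connection, and its quotient $\pi^{\geom}(X/S)$, which classifies sub-quotients of absolute connections. For an absolute connection $\mathcal V$ they construct a commutative square
\begin{equation}\label{eq-square}
\begin{gathered}\xymatrix{
\HH^i(\pi^{\geom}(X/S),V)\ar[r]^{\gamma^i} & \HH^i(\pi(X/S),V)\ar[d]^{\delta^i}\\
\mathbf R^i\HH^0(\pi^{\geom}(X/S),V)\ar[u]^{\alpha^i}\ar[r]_-{\beta^i} & \HdR^i(X/S,\mathcal V),}
\end{gathered}
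\end{equation}
where $\mathbf R^i$ is taken among representations of the absolute fundamental groupoid. They show that $\alpha^i$ is always bijective. Their main theorem says that the other three maps are bijective \textit{if the fibers are curves of genus at least $1$}, and allows representations of $\pi^{\geom}(X/S)$ as coefficients for $\gamma^i$ and $\delta^i$.

In this work we determine exactly when the maps $\delta^i$ are bijective. Let $\mathcal C(X/S)$ be the category of unions of coherent relative connections, and let $\HH^i(\mathcal C(X/S),-)$ be the derived functors of horizontal sections on it. There are comparison maps
$$\delta^i:\HH^i(\mathcal C(X/S),\mathcal V)\longrightarrow \HdR^i(X/S,\mathcal V).$$
They make sense over a base of any dimension and without a section. Theorem \ref{intro-2} shows that they are the maps $\delta^i$ of \eqref{eq-square} in the setting of \cite{HBB26}.

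\begin{theorem}[Theorem \ref{thm-main}]\label{intro-1}
Let $f:X\longrightarrow S$ be a smooth projective morphism with connected fibers, where $S$ is a smooth connected affine variety. If $k$ is uncountable, the following are equivalent.
\begin{enumerate}
\item Some closed fiber of $f$ is de Rham $K(\pi,1)$.
\item Every closed fiber of $f$ is de Rham $K(\pi,1)$.
\item The map $\delta^i$ is bijective for all $i\geq0$ and all coherent connections on $X/S$.
\end{enumerate}
If $k$ is countable, {\rm(3)} still implies {\rm(2)}, and {\rm(3)} holds as soon as some closed fiber is de Rham $K(\pi,1)$ over an uncountable algebraically closed extension of $k$.
\end{theorem}

\begin{theorem}[Theorem \ref{thm-serre}, Proposition \ref{prop-GM}]\label{intro-2}
Let $f:X\longrightarrow S$ be any smooth projective morphism with connected fibers over a smooth affine curve, equipped with a section.
\begin{enumerate}
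\item Every coherent connection on $X/S$ is a quotient of a locally free one. Hence $\Rep(\pi(X/S))=\mathcal C(X/S)$, and $\pi(X/S)_s\cong\pi(X_s)$ at every closed point $s$.
\item The group scheme $\pi(X/S)$ carries a canonical connection over $S/k$. For an absolute connection $\mathcal V$ it induces a connection on $\HH^i(\pi(X/S),V)$, and $\delta^i$ is horizontal for this connection and the Gauss-Manin connection.
\end{enumerate}
\end{theorem}

Duong and Hai proved the first assertion of (1) over a complete discrete valuation ring of equal characteristic \cite{DH18}. Together, Theorems \ref{intro-1} and \ref{intro-2} answer Esnault's question for the group $\pi(X/S)$. For the geometric group we prove the following.

\begin{theorem}[Theorem \ref{thm-tower}, Proposition \ref{prop-total}, Corollary \ref{cor-square}]\label{intro-3}
Let $f:X\longrightarrow S$ be smooth and projective with connected fibers, over any smooth connected variety. Suppose that, after replacing $X$ by a finite \'etale cover, $f$ becomes a composite of finite \'etale maps and of smooth projective families of curves of genus at least $1$ or of abelian varieties. Put $L=\ker(\pi(X)\to\pi(S))$.
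\begin{enumerate}
\item For every absolute connection $\mathcal V$, the Lyndon--Hochschild--Serre action of $\pi(S)$ on $\HH^i(L,V)$ corresponds to the $i$-th Gauss-Manin connection of $\mathcal V$.
\item If $S$ is de Rham $K(\pi,1)$, so is $X$.
\item If $S$ is an affine curve and $f$ has a section, all maps in \eqref{eq-square} are bijective. Moreover $\gamma^i$ is bijective for every finite representation of $\pi^{\geom}(X/S)$, and $\delta^i$ for every coherent connection on $X/S$.
\end{enumerate}
\end{theorem}

Two points are left open. We do not prove that $\beta^i$ and $\gamma^i$ are bijective for \textit{all} de Rham $K(\pi,1)$ fibers; over an affine curve, we show that this amounts to the total space being de Rham $K(\pi,1)$. Also, for $\dim S\geq2$ we do not claim that $\mathcal C(X/S)$ is the representation category of a flat group scheme.

\subsection{Outline of the paper}
\begin{enumerate}
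\item The hypothesis of Theorem \ref{intro-1} lets us kill a cohomology class on the generic fiber by enlarging the connection. The larger connection may have poles along some fibers. Section \ref{sect-conn} reduces the theorem to removing these poles.
\item Section \ref{sect-moduli} studies cohomology jump loci in Simpson's moduli spaces. We show that they have finite multisections (Proposition \ref{prop-multi}), and that points without poles lift along their projections (Theorem \ref{thm-lift}).
\item Sections \ref{sect-group}, \ref{sect-comp} and \ref{sect-geom} prove Theorems \ref{intro-2}, \ref{intro-1} and \ref{intro-3}, respectively.
\item The appendix proves the splitting theorem used in Section \ref{sect-moduli}. It starts from Deligne's observation that jump loci are hyperk\"ahler \cite[\S3]{Si97}. In rank one it amounts to Poincar\'e reducibility for abelian varieties.
\end{enumerate}

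\subsection{Notations and Conventions}
\begin{enumerate}
\item The field $k$ is algebraically closed of characteristic $0$. All connections are flat. A projective morphism comes with a relatively ample line bundle.
\item Outside Section \ref{sect-geom}, $S=\Spec R$ is a smooth connected affine $k$-variety and $f:X\longrightarrow S$ is smooth and projective with connected fibers.
\item $\MIC(X/S)$ is the category of quasi-coherent connections on $X/S$. An \textit{absolute connection} is a coherent connection on $X/k$.
\item For an $R$-algebra $\Lambda$, a connection on $X_\Lambda/\Lambda$ is regarded as an object of $\MIC(X/S)$ by direct image. This does not change its de Rham cohomology.
\end{enumerate}

\section{Flat connections and de Rham cohomology}\label{sect-conn}

\subsection{The comparison maps}
The sheaf $\mathcal D_{X/S}$ of relative differential operators is noetherian. Hence $\mathcal C(X/S)\subset\MIC(X/S)$ is closed under sub-quotients, extensions and direct limits, and it has enough injectives. The maps $\delta^i$ come from the universal property of derived functors. We say that $\mathcal V$ is \textit{effaced in} $\mathcal W$ if there is a monomorphism $\mathcal V\to\mathcal W$ which induces zero on $\HdR^i$ for all $i>0$.

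\begin{lem}\label{lem-efface}
The maps $\delta^i$ are bijective for all $i$ and all coherent $\mathcal V$ if and only if each coherent $\mathcal V$ is effaced in an object of $\mathcal C(X/S)$. This object can then be taken coherent.
\end{lem}
\begin{proof}
If the $\delta^i$ are bijective, $\mathcal V$ is effaced in any injective object containing it. Conversely, de Rham cohomology commutes with direct limits, so effaceability makes injective objects acyclic. The last assertion holds because $\HdR^*(X/S,\mathcal V)$ is a finite $R$-module.
\end{proof}

\begin{lem}\label{lem-field}
Let $k'/k$ be an algebraically closed extension and $\mathcal V$ a coherent connection on $X/S$. Then $\mathcal V$ is effaced in a coherent connection if and only if $\mathcal V_{k'}$ is. The same holds for being a quotient of a locally free connection.
\end{lem}
\begin{proof}
Both properties ascend by flat base change. For descent, spread the effacing map out over a finitely generated $k$-subalgebra of $k'$, in such a way that its cokernel is flat over this algebra and that it kills generators of $\HdR^{>0}(X/S,\mathcal V)$. Then specialize to a $k$-point. Surjections from locally free connections specialize in the same way.
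\end{proof}

\subsection{Nilpotent thickenings}
Let $\Lambda$ be a noetherian $\mathbb Q$-algebra with a nilpotent ideal $\mathfrak n$, and let $X_1,X_2$ be smooth $\Lambda$-schemes with the same reduction modulo $\mathfrak n$. Connections on either scheme are crystals on this reduction. So there is a canonical $\Lambda$-linear tensor equivalence
\begin{equation}\label{eq-crys}
\MIC(X_1/\Lambda)\cong\MIC(X_2/\Lambda),
\end{equation}
see \cite{Gr68} and \cite[\S\S6--7]{BO78}. It preserves coherence and de Rham cohomology, it is the identity on objects killed by $\mathfrak n$, and it commutes with pull-back along sections having the same reduction.

Take $\Lambda=R_{\mathfrak p}/\mathfrak p^nR_{\mathfrak p}$ for a prime $\mathfrak p$, and choose a coefficient field $\kappa\subset\Lambda$. Then \eqref{eq-crys} identifies connections on $X_\Lambda/\Lambda$ with connections on $X_\kappa/\kappa$ equipped with an action of $\Lambda$.

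\begin{prop}\label{prop-nec}
If the $\delta^i$ are bijective for all coherent connections, every closed fiber $X_s$ is de Rham $K(\pi,1)$.
\end{prop}
\begin{proof}
A coherent connection on $X_s$ is effaced in a coherent connection $\mathcal W$ on $X/S$. By Artin--Rees it is also effaced in $\mathcal W/\mathfrak m_s^n\mathcal W$ for large $n$. Apply \eqref{eq-crys}, forget the action of $R/\mathfrak m_s^n$, and use Lemma \ref{lem-efface} for $X_s/k$.
\end{proof}

\subsection{Integral connections}
For a prime $\mathfrak p\subset R$, let $\KK$ be an algebraic closure of its residue field, and let $\bar R$ be the integral closure of $R/\mathfrak p$ in $\KK$.

\begin{defn}
A coherent connection on $X_\KK/\KK$ is \textit{integral} if it belongs to $\mathcal C(X/S)$.
\end{defn}

Integral connections are closed under sub-quotients and extensions. The notion does not change if we replace $S$ by a finite cover and lift the point $\Spec\KK\to S$ to it.

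\begin{prop}\label{prop-suff}
Suppose that, for every $\mathfrak p$, each integral connection on $X_\KK$ is effaced in an integral connection. Then the $\delta^i$ are bijective for all coherent connections on $X/S$.
\end{prop}
\begin{proof}
A coherent connection $\mathcal V$ has finitely many associated primes $\mathfrak p$ in $R$. By Artin--Rees it embeds in the sum of the corresponding $\mathcal V\otimes R_{\mathfrak p}/\mathfrak p^nR_{\mathfrak p}$, for large $n$. By Lemma \ref{lem-efface} it suffices to efface one summand $\mathcal V\otimes\Lambda$ in an object of $\mathcal C(X/S)$.

Under \eqref{eq-crys} this summand becomes a connection $E$ on $X_\kappa$ with an action of $\Lambda$. The graded pieces of the $\mathfrak p$-adic filtration are unchanged, so $E_\KK$ is integral. By hypothesis there is an effacing map $\iota:E\to N$ with $N$ an integral connection on $X_\KK$. The map
$$E\longrightarrow\mathrm{Hom}_\kappa(\Lambda,N),\qquad e\longmapsto(a\mapsto\iota(ae)),$$
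is $\Lambda$-linear, injective and zero on $\HdR^{>0}$. Transport it back by \eqref{eq-crys}. Its target becomes an iterated extension of copies of $N$, so it lies in $\mathcal C(X/S)$.
\end{proof}

\section{Integral points on moduli of connections}\label{sect-moduli}
In this section $k=\CC$. We begin with a standard construction, cf. \cite{KV04}.

\subsection{The moduli spaces}
\begin{lem}\label{lem-cut}
Let $F\to S$ be smooth and projective, with $F$ non-empty. There is an irreducible closed subvariety of $F$ which is finite and surjective over $S$. It can be chosen either smooth or passing through a given point.
\end{lem}
\begin{proof}
Embed $F$ in $\mathbb P^N\times S$. Containing a given positive-dimensional subvariety of $\mathbb P^N$ imposes at least $e+1$ conditions on hypersurfaces of degree $e$. So for $e>\dim S$ a general hypersurface, or a general one through the given point, lowers the dimension of every fiber. Repeat until the fibers are finite, and take a component. Smoothness in the first case is Bertini's theorem.
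\end{proof}

In particular $f$ acquires a section over a smooth finite cover of $S$. We assume from now on in this section that it has one.

Fix ranks $n_1,\dots,n_r$. Let $Q\to S\times\mathbb A^1$ be the moduli scheme of tuples $E=(E_1,\dots,E_r)$ of semistable $\lambda$-connections with vanishing Chern classes on the fibers of $f$, of these ranks, framed along the section. Let $q:Q\to M_\Hod$ be its good quotient by $G=\prod\mathrm{GL}_{n_a}$. The fiber $M$ of $M_\Hod$ over $\lambda=1$ parametrizes tuples of semisimple connections. We use the following results of Simpson.
\begin{itemize}
\item[(M1)] $M_\Hod$ is quasi-projective. For the scaling action of $\Gm$, every point has a limit as $t\to0$, and the fixed locus is projective over $S$ \cite[II, Theorem 6.11]{Si94}, \cite[\S\S10--11]{Si97}.
\item[(M2)] Locally on $S^{\mathrm{an}}$, monodromy identifies $M^{\mathrm{an}}$ with the product of the base and the affine character variety of a fiber \cite[II, \S7]{Si94}. We call a subset of $M$ \textit{locally constant} if it is a product in these charts.
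\item[(M3)] Harmonic metrics extend a semisimple tuple $E$ on $X_s$ to a holomorphic family $E(\lambda)$ of polystable $\lambda$-connections. The map $E\mapsto E(0)$ is a homeomorphism from $M$ onto the fiber over $\lambda=0$ \cite[II, Theorem 7.18]{Si94}. For fixed $s$, the map $(E,\lambda)\mapsto E(\lambda)$ is a homeomorphism $M_s\times\CC\to M_{\Hod,s}$ \cite[\S4]{Si97}.
\end{itemize}

\begin{lem}\label{lem-integral}
A coherent connection $E$ on $X_\KK$ is integral if and only if its point in $M(\KK)$ lies in $M(\bar R)$.
\end{lem}
\begin{proof}
Let $E$ be defined over a finite extension of the residue field of $\mathfrak p$, and let $T$ be the normalization of $\Spec R/\mathfrak p$ in this extension.

If $E$ is integral, it has a coherent torsion-free model on $X_T$. This model is locally free over the complement of a subset of codimension at least two in $T$ \cite[Proposition 5.1.1]{DH18}. By (M2) and Hartogs' theorem, the classifying map extends holomorphically to $T$. Being rational, it is a morphism.

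Conversely, suppose that the classifying map is defined on $T$. Choose a locally free model over a dense open subset of $T$, and let $\tau$ be one of the finitely many codimension one points outside it. By the valuative criterion for good quotients \cite[Theorem A.8]{AHH23}, $E$ has a locally free model over a discrete valuation ring which dominates $\mathcal O_{T,\tau}$ and whose fraction field is finite over that of $T$. Intersecting this model with the generic stalk of $E$ gives a $\nabla$-stable lattice at the generic point of $X_\tau$. The sections of the first model which lie in all these lattices form a coherent connection on the normal scheme $X_T$, with generic fiber $E$. So $E$ is integral.
\end{proof}

\subsection{Formality and strata}
For a semisimple tuple $E$ on $X_s$, put
$$A(E)=\bigoplus_{a,b}\Ext^*(E_a,E_b),\qquad h(E)=\dim A(E).$$
We regard $A=A(E)$ as a graded algebra with $r$ distinguished idempotents. Let $D',D''$ be the operators attached to the harmonic metric. By the principle of two types, the algebra of $\mathrm{End}(\bigoplus E_a)$-valued forms with differential $D''+\lambda D'$ is quasi-isomorphic to $(A,0)$ through $(\ker D',D'')$, for every $\lambda$ \cite[\S2]{Si92}, \cite[\S9]{Si97}. We use two standard consequences.
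\begin{itemize}
\item[(F1)] The formal germ of $Q_{(s,\lambda)}$ at $E(\lambda)$ is the product of the cone
$$\Big\{\alpha\in\bigoplus_a\Ext^1(E_a,E_a):\alpha^2=0\Big\}$$
with a smooth germ of dimension $\dim G-\sum\dim\mathrm{End}(E_a)$. On this germ the de Rham algebra of the universal endomorphism bundle is quasi-isomorphic to $(A,[\alpha,-])$. See \cite{GM88}, \cite[II, \S10]{Si94} and \cite{BW15}.
\item[(F2)] Let the $E_a$ be simple, and let $\langle E\rangle$ be the category of their iterated extensions. Its objects are described by strictly triangular matrices $u$ with entries in $A^1$ and $u^2=0$. Morphisms and de Rham $\Ext$ groups are computed by twisting $A$ with these matrices \cite[\S3]{Si92}. In particular $A$ determines $\langle E\rangle$ and the functors $\Ext^i(E_a,-)$ on it. The same description applies to deformations over $\CC[[t]]$.
\end{itemize}

\begin{defn}
A \textit{stratum} is a connected component of the reduced locally closed subset of $M$ on which all $E_a$ are simple and $h$ has a given value.
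\end{defn}

By (M2), a stratum $Z$ and its closure $\bar Z$ are locally constant. After a finite \'etale base change, $Z$ splits into strata with connected fibers. Let $\mathfrak z(E)$ be the degree one part of the graded center of $A(E)$.

\begin{lem}\label{lem-strata}
Let $Z$ be a stratum.
\begin{enumerate}
\item The formal germ of $Z_s$ at $E$ is that of $\mathfrak z(E)$ at $0$. In particular $Z$ is smooth and irreducible.
\item The isomorphism class of $A(E)$ is constant on each component of $Z_s$.
\item $\bar Z\setminus Z$ is a finite union of images of strata under direct sum maps.
\end{enumerate}
\end{lem}
\begin{proof}
(1) In the model (F1), the function $h$ keeps its value exactly where $[\alpha,-]=0$. An element of $\mathfrak z(E)$ commutes with the idempotents and has square zero, so it lies in the cone.

(2) Along $\mathfrak z(E)$ the twisted differential vanishes, so the family of algebras is formally trivial at each point. Its structure constants therefore stay locally in one orbit of the group of changes of basis, since orbits are locally closed.

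(3) Let $h_0$ be the value of $h$ on $Z$. Then $\bar Z_s$ is a union of irreducible components of $\{h\geq h_0\}$. Let $E\in\bar Z_s$, let $E'$ be the tuple of all simple summands of the $E_a$, and let $Z'$ be the stratum through $E'$. We have $\mathfrak z(E')=\mathfrak z(E)$. In the model (F1) at $E$, translation by $\mathfrak z(E)$ preserves the cone and the differential $[\alpha,-]$. It therefore preserves each component of $\{h\geq h_0\}$. So the direct sum map sends the germ of $Z'$ at $E'$, and hence all of $Z'$, into $\bar Z$. If $E\notin Z$, then some $E_a$ is not simple or $h(E)>h_0$, and the image of $Z'$ misses $Z$. Only finitely many $Z'$ occur.
\end{proof}

\subsection{Finite multisections}
The de Rham complex of the universal endomorphism bundle has a perfect direct image on $Q$. Represent it locally by a complex of free modules of total rank $\rho$. The minors of size $\lfloor(\rho-h)/2\rfloor+1$ of the total differential define a closed subscheme $\Sigma_h\subset Q$, the locus where the cohomology has dimension at least $h$. It does not depend on the representative and commutes with base change. Let $\Sigma$ be either $Q$ or one of the $\Sigma_h$.

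The next lemma is a version, for families and for jump loci, of Simpson's isosingularity principle \cite[\S9]{Si97}.

\begin{lem}\label{lem-fields}
Vector fields on $S\times\mathbb A^1$ lift Zariski locally to $\Sigma$.
\end{lem}
\begin{proof}
The locus where this fails is closed and stable under $G\times\Gm$. By (M1) it suffices to treat a polystable point $p=E(0)$ over some $(s_0,0)$. We show that $\Sigma\to S\times\mathbb A^1$ is analytically a product near $p$.

We use the theorem of Hauser and M\"uller \cite{HM89}: for a morphism of analytic germs $(\mathcal X,p)\to(T,t_0)$, there is a largest subgerm of $T$ over which it is trivial, and its reduction consists of those $t$ for which $\mathcal X_t$ is isomorphic, at some point near $p$, to $(\mathcal X_{t_0},p)$.

Let $E_s$ be the tuple on $X_s$ with the same monodromy as $E$. By (M3), $E_s(0)$ tends to $q(p)$ as $s\to s_0$. With suitable frames it tends to $p$, because the Kempf--Ness set is proper over the quotient and its fibers are orbits of a compact group \cite{Sch89}. So $E_s(\lambda)$ is near $p$ when $s$ is near $s_0$ and $|\lambda|<\varepsilon(s)$. Since $A(E_s)\cong A(E)$, the germs of the fibers of $\Sigma$ at these points are formally isomorphic by (F1). They are analytically isomorphic by Artin approximation. An analytic subgerm of $S\times\mathbb A^1$ containing all these $(s,\lambda)$ is the whole germ.
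\end{proof}

Let $\Theta$ be the sheaf on $\Sigma/\!/G$ of $G$-invariant vector fields on $\Sigma$. A closed subset of $\Sigma/\!/G$ is \textit{invariant} if its radical ideal is stable under $\Theta$. In characteristic zero, radicals and minimal primes of stable ideals are stable \cite{Se67}. So intersections and irreducible components of invariant subsets are invariant.

\begin{prop}\label{prop-multi}
Let $D\subset\Sigma/\!/G$ be irreducible and invariant. Every point $z\in D\cap M$ lies on an irreducible closed subvariety of $D\cap M$ which is finite and surjective over $S$.
\end{prop}
\begin{proof}
The Euler field belongs to $\Theta$, so $D$ is $\Gm$-stable. As $q$ is affine and $G$ is reductive, Lemma \ref{lem-fields} shows that vector fields on $S\times\mathbb A^1$ lift locally to $\Theta$, hence to $D$. Let $\tilde D\to D$ be the functorial resolution of singularities \cite[Chapter 3]{Ko07}. It commutes with local analytic isomorphisms, so vector fields and the $\Gm$-action lift to it. Consequently $\tilde D\to S\times\mathbb A^1$ is smooth.

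Lift $z$ to $\tilde z\in\tilde D$. By (M1), $\tilde z$ has a limit $z_0$, and the component $F$ of the fixed locus through $z_0$ is smooth and projective over $S$. Lemma \ref{lem-cut} gives $S_1\subset F$ through $z_0$, finite and surjective over $S$. In particular $S_1$ is affine.

By Bia\l ynicki-Birula's theorem \cite{BB73}, the points of $\tilde D$ with limit in $S_1$ form the spectrum of a graded algebra $P$ with $P_0=\mathcal O(S_1)$. Locally on $S_1$, this is a polynomial algebra on generators of positive degree. The function $\lambda$ lies in $P_1$. Since $d\lambda$ vanishes nowhere, the class of $\lambda$ spans a direct summand of the projective module $P_+/P_+^2$. Lifting a graded complement $N$ to $P_+$ gives $P=\mathrm{Sym}(N)[\lambda]$. Thus the locus $\lambda=1$ is a vector bundle over the affine scheme $S_1$. Take a section through $\tilde z$ and its image in $D$.
\end{proof}

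\begin{cor}\label{cor-point}
For every stratum $Z$, the set $\bar Z(\bar R)$ of points over $S$ is non-empty.
\end{cor}
\begin{proof}
The closure of $\Gm\cdot Z$ is an irreducible component of some $\Sigma_h/\!/G$, so it is invariant. It meets $M$ in $\bar Z$. A scheme which is finite and surjective over $S$ has an $\bar R$-point.
\end{proof}

\subsection{The lifting theorem}
Divide the tuples into two parts, $E=(V,W)$, and let $\phi$ be the projection $(V,W)\mapsto V$. For a stratum $Z$, let $B$ be the closure of $\phi(Z)$. The following result is proved in the appendix.

\begin{thm}[Splitting]\label{thm-split}
Suppose that $Z\to S$ has connected fibers and that $\bar Z\setminus Z$ does not dominate $B$. Then there is a closed algebraic subset $\mathcal R\subset\bar Z\times_S\bar Z$ such that
$$\mathcal R\longrightarrow\bar Z\times_SB,\qquad(z,z')\longmapsto(z,\phi(z')),$$
is finite and surjective.
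\end{thm}

\begin{thm}\label{thm-lift}
For every stratum $Z$, the map $\bar Z(\bar R)\to B(\bar R)$ is surjective.
\end{thm}
\begin{proof}
We use induction on $\dim Z$. After a finite \'etale base change we may assume that $Z$ has connected fibers.

Suppose that $\bar Z\setminus Z$ dominates $B$. Then so does one of the strata $Z'$ in Lemma \ref{lem-strata}(3). The members of $V$ are simple at a general point of $B$, so in passing to $Z'$ only the members of $W$ are decomposed. Direct sum maps have finite fibers, so $\dim Z'<\dim Z$ and induction applies.

Otherwise, let $b\in B(\bar R)$ and choose $z\in\bar Z(\bar R)$ by Corollary \ref{cor-point}. Points with values in $\bar R$ lift along finite surjective morphisms. So $(z,b)$ lifts to a point $(z,z')\in\mathcal R(\bar R)$, and $\phi(z')=b$.
\end{proof}

\section{The relative fundamental group scheme}\label{sect-group}
In this section $S$ is a curve and $\eta$ is a section of $f$. Recall from \cite{DH18} that an $R$-torsion-free coherent connection is locally free, and that $\eta^*$ identifies the quotients of such connections with the finite representations of the flat group scheme $\pi(X/S)$.

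\subsection{The closed fibers}
\begin{thm}\label{thm-serre}
Every coherent connection on $X/S$ is a quotient of a locally free one. Consequently $\Rep(\pi(X/S))=\mathcal C(X/S)$, and $\pi(X_s)\to\pi(X/S)_s$ is an isomorphism for each closed point $s$.
\end{thm}
\begin{proof}
By Lemma \ref{lem-field} we may assume $k=\CC$ for the first assertion. Let $\mathcal C'$ be the class of quotients of $R$-torsion-free objects of $\mathcal C(X/S)$. It is closed under direct sums and sub-quotients. We must show that it contains all coherent connections.

\noindent\textit{Step 1}. Let $E$ be a coherent connection on $X_s$. Take $r=1$ and $\Sigma=Q$, and let $e\in Q$ be the point given by $E$ and a frame. Let $D$ be the smallest invariant closed subset containing $q(e)$; it is irreducible.

The $G$-isotypic components of $q_*\mathcal O_Q|_D$ are coherent sheaves on which $\Theta$ acts with a Leibniz rule. Their Fitting ideals are therefore $\Theta$-stable, and the loci where they fail to be locally free are proper invariant subsets of $D$. These loci miss $q(e)$, by minimality. So $q^{-1}(D)\to D$ is flat at $e$.

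Proposition \ref{prop-multi} gives a curve $S_1\subset D\cap M$ through $q(e)$, finite over $S$. By flatness, some curve in $q^{-1}(S_1)$ passes through $e$ and dominates $S_1$. Let $\mathcal O'$ be the local ring of its normalization at a point over $e$. We obtain a locally free connection $\mathcal E$ on $X_{\mathcal O'}$ with closed fiber $E$. Its geometric generic fiber is integral by Lemma \ref{lem-integral}. So $\mathcal E$ is a torsion-free object of $\mathcal C(X/S)$, and $E\in\mathcal C'$.

\noindent\textit{Step 2}. Consider the exact functor $J=\mathcal D_{X/k}\otimes_{\mathcal D_{X/S}}-$. The order in the direction of $S$ filters $J\mathcal V$ by relative connections, with graded pieces $T_S^{\otimes j}\otimes\mathcal V$ for $j\geq0$. Hence $\mathcal V\subset J\mathcal V$, and $J$ preserves both $\mathcal C(X/S)$ and $\mathcal C'$.

Let $\mathcal V$ be coherent and supported on $X_s$. By Kashiwara's lemma, the $\mathcal D_{X/k}$-module $J\mathcal V$ is generated by the part $\mathcal N$ killed by $\mathfrak m_s$. Step 1 gives $\mathcal N\in\mathcal C'$. As $\mathcal V$ is a sub-quotient of $J\mathcal N$, it lies in $\mathcal C'$.

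\noindent\textit{Step 3}. Any coherent $\mathcal V$ embeds in $\mathcal V/\mathcal V_{\mathrm{tors}}\oplus\mathcal V/a\mathcal V$ for a suitable non-zero $a\in R$. So $\mathcal V\in\mathcal C'$.

Finally, the finite representations of $\pi(X/S)_s$ are those of $\pi(X/S)$ which are killed by $\mathfrak m_s$. We have shown that these are all coherent connections on $X_s$.
\end{proof}

\subsection{The Gauss-Manin connection}
Let $p_1,p_2:S^{(1)}\to S$ be the projections from the first infinitesimal neighborhood of the diagonal. Following Grothendieck \cite{Gr68}, a connection on an object over $S$ is an isomorphism between its two pull-backs which is the identity on the diagonal.

\begin{prop}\label{prop-GM}
The group scheme $\pi=\pi(X/S)$ has a canonical connection. For an absolute connection $\mathcal V$, the action of $\pi$ on $V=\eta^*\mathcal V$ is horizontal. The map $\delta^i$ is horizontal for the induced connection on $\HH^i(\pi,V)$ and the Gauss-Manin connection.
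\end{prop}
\begin{proof}
The maps $p_j$ are finite and flat. An object of $\mathcal C(p_j^*X/S^{(1)})$ is an object of $\mathcal C(X/S)$ with an action of $\mathcal O(S^{(1)})$. By Theorem \ref{thm-serre}, this is the same as a representation of $p_j^*\pi$. The equivalence \eqref{eq-crys} for $p_1^*X$ and $p_2^*X$ commutes with the fiber functors, so it comes from an isomorphism $p_1^*\pi\cong p_2^*\pi$. This is the identity on the diagonal.

An absolute connection is a crystal over $k$. So \eqref{eq-crys} matches $p_1^*\mathcal V$ with $p_2^*\mathcal V$, through the connection of $V$ on the fibers along $\eta$. By flat base change we obtain isomorphisms
$$p_1^*\HH^i(\pi,V)\cong p_2^*\HH^i(\pi,V),\qquad p_1^*\HdR^i(X/S,\mathcal V)\cong p_2^*\HdR^i(X/S,\mathcal V).$$
The second is the crystalline description of the Gauss-Manin connection \cite{Gr68}. They are compatible with $\delta^i$ by the uniqueness of the comparison maps.
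\end{proof}

\section{Comparison between de Rham cohomology and group cohomology}\label{sect-comp}

\subsection{Comparison on a geometric fiber}
Let $Y$ be a smooth connected projective complex variety. We identify connections on $Y$ with local systems. Let $(V,W)$ be a tuple of simple local systems and let $m\geq1$. Consider the property
\begin{itemize}
\item[$(P_m)$] Every object of $\langle V\rangle$ of Loewy length at most $m$ has a monomorphism to an object of $\langle V,W\rangle$ which induces zero on $\Ext^i(V_1,-)$ for all $i>0$.
\end{itemize}
The objects in question are the sub-objects of powers of a single object $U_m$, the $m$-th socle of the injective hull of $\bigoplus V_a$ in the ind-category of $\langle V\rangle$. It is built by $m-1$ universal extensions, so it has finite length and its formation commutes with extension of the coefficient field. It suffices to check $(P_m)$ on $U_m$. Hence $(P_m)$ is preserved by extension of the coefficient field. By (F2) it depends only on $A(V,W)$.

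\begin{prop}\label{prop-special}
Let $V_1$ be the trivial local system of rank one, let $(V,W)$ satisfy $(P_m)$, and let $Z$ be its stratum. If $(V,W')\in\bar Z$, then every $U\in\langle V\rangle$ of Loewy length at most $m$ is effaced in a local system whose composition factors occur in $V$ or $W'$.
\end{prop}
\begin{proof}
Work in the representation variety of $\pi_1(Y)$. Choose a tuple $(V_t,W_t)$ over $\CC[[t]]$ with special fiber $(V,W')$ and with generic point over $Z$. Let $\mathbb L$ be an algebraic closure of $\CC((t))$. By Lemma \ref{lem-strata}(2), the generic tuple has algebra $A(V,W)\otimes\mathbb L$. Since $\mathbb L$ is isomorphic to $\CC$ as a field, (F2) applies to local systems over $\mathbb L$, and the generic tuple satisfies $(P_m)$. Tensoring with $V_{1,t}^\vee$ changes neither its algebra nor the special fiber. So we may assume that $V_{1,t}$ is trivial.

The function $h$ takes the same value at the two points of $V_t$. By Lemma \ref{lem-strata}(1), $V_t$ is given by an element $\zeta\in\mathfrak z(V)\otimes t\CC[[t]]$. Let $u$ be a matrix describing $U$ as in (F2), adapted to its socle filtration. Since $\zeta$ is central, $(u+\zeta)^2=0$. The resulting deformation $U_t$ of $U$ has a filtration of length at most $m$ whose graded pieces are sums of the $V_{a,t}$. Centrality also shows that the twisted differential computing $\Ext^*(V_{1,t},U_t)$ does not depend on $t$. So $\HH^i(Y,U_t)\to\HH^i(Y,U)$ is surjective.

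By $(P_m)$, after replacing $t$ by a root, $U_t[1/t]$ is effaced in an iterated extension of the $V_{a,t}[1/t]$ and $W_{b,t}[1/t]$. This extension has a $\pi_1(Y)$-stable lattice $N$ in which $U_t$ is saturated. Indeed, extend a basis of $U_t$ to a basis for which the action is block triangular with the given lattices on the diagonal. Then rescale the successive blocks by powers of $t$, until a finite set of generators and their inverses act integrally.

The image of $\HH^{>0}(Y,U_t)$ in $\HH^{>0}(Y,N)$ is killed by some $t^e$. Therefore the monomorphism
$$U=U_t/tU_t\xrightarrow{\ t^e\ }N/t^{e+1}N$$
is zero on $\HH^{>0}$. The composition factors of its target occur in $V$ or $W'$.
\end{proof}

\subsection{Comparison theorem}
\begin{thm}\label{thm-main}
Suppose that some closed fiber of $f$ is de Rham $K(\pi,1)$ over an uncountable algebraically closed field $k'\supset k$. Then
$$\delta^i:\HH^i(\mathcal C(X/S),\mathcal V)\longrightarrow\HdR^i(X/S,\mathcal V)$$
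is bijective for all $i\geq0$ and all coherent connections $\mathcal V$ on $X/S$. Conversely, if all these maps are bijective, every closed fiber is de Rham $K(\pi,1)$.
\end{thm}
\begin{proof}
The converse is Proposition \ref{prop-nec}.

\noindent\textit{Reduction to $k=\CC$}. Let $f$, the given fiber and $\mathcal V$ be defined over a countable algebraically closed field $k_0$, and embed $k_0$ in $\CC$. A connection on the complex fiber is defined over an algebraically closed extension of $k_0$ of finite transcendence degree. This extension embeds in $k'$ over $k_0$. So the complex fiber is de Rham $K(\pi,1)$ by Lemmas \ref{lem-efface} and \ref{lem-field}. The same lemmas show that it suffices to treat the complex family.

\noindent\textit{All geometric fibers are de Rham $K(\pi,1)$}. For closed fibers this follows from the Riemann-Hilbert correspondence, because they are homeomorphic. For any prime $\mathfrak p$, the fields $\KK$ and $\CC$ are isomorphic over $k_0$. Such an isomorphism identifies $X_\KK$ with a closed fiber.

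\noindent\textit{Removing the poles}. By Proposition \ref{prop-suff} it remains to efface an integral connection $U$ on $X_\KK$ in an integral one. We may replace $S$ by a smooth finite cover, so we may assume that $f$ has a section. Let $V$ consist of $V_1=\mathcal O$ and the composition factors of $U$, and let $m$ be the Loewy length of $U$. Since $X_\KK$ is de Rham $K(\pi,1)$, the object $U_m$ is effaced in some coherent connection. Let $W$ be the tuple of composition factors of this connection. Then $(V,W)$ satisfies $(P_m)$.

Let $Z$ be the stratum containing the $\KK$-point $(V,W)$. We may assume that it has connected fibers. Since $Z$ and $\bar Z$ are locally constant, $Z_\KK$ is a stratum for $X_\KK$ and is dense in $\bar Z_\KK$. By Lemma \ref{lem-integral}, $V\in B(\bar R)$. Theorem \ref{thm-lift} lifts it to a point $(V,W')\in\bar Z(\bar R)$, and $W'$ is integral by Lemma \ref{lem-integral}. Apply Proposition \ref{prop-special} to $X_\KK$, viewed as a complex variety. It effaces $U$ in a connection whose composition factors are integral. This connection is integral.
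\end{proof}

\section{The geometric relative fundamental group}\label{sect-geom}
In this section $f:X\longrightarrow S$ is a smooth projective morphism of smooth $k$-varieties. The base need not be affine, and no section is assumed.

\subsection{Good morphisms}
We call $f$ \textit{good} if $\RdR^if_*$ vanishes, for $i>0$, on the injective objects of the ind-category of absolute connections on $X$. As in Lemma \ref{lem-efface}, this means that each absolute connection embeds in another by a map which kills $\RdR^{>0}f_*$.

Suppose that $S$ and the fibers are connected, and choose base points $x\mapsto s$. By the homotopy exact sequence \cite{Zha14,dS15}, $\pi(X)\to\pi(S)$ is surjective and its kernel $L$ is the image of $\pi(X_s)$. The functor $\RdR^0f_*$ corresponds to $L$-invariants. As $L$ is normal, its derived functors on $\Rep(\pi(X))$ are the $\HH^i(L,-)$ with their Lyndon--Hochschild--Serre action \cite[I.6]{Ja03}. So $f$ is good if and only if the $\pi(S)$-equivariant comparison maps
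\begin{equation}\label{eq-beta}
\HH^i(L,V)\longrightarrow(\RdR^if_*\mathcal V)_s
\end{equation}
are all bijective. In the setting of \eqref{eq-square} these are the fibers at $s$ of the horizontal maps $\beta^i$.

Let $\mathcal I_X$ be the ind-connection given by left translation on $\mathcal O(\pi(X))$. Every injective object is a summand of a sum of copies of $\mathcal I_X$, and the tensor product of $\mathcal I_X$ with any ind-connection is such a sum.

\begin{lem}\label{lem-formal}
Finite \'etale maps are good, and composites of good morphisms are good. If $p:X'\to X$ is a finite \'etale cover and $fp$ is good, then $f$ is good.
\end{lem}
\begin{proof}
The first assertion is clear. The functor $\RdR^0f_*$ is right adjoint to the exact functor $f^*$, so it preserves injectives. The second assertion now follows from the Leray spectral sequence. For the third, embed $p^*\mathcal V$ in an injective $\mathcal I$. Then $\mathcal V$ embeds in $p_*\mathcal I$, which is acyclic for $f$.
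\end{proof}

\begin{lem}\label{lem-basic}
If the fibers of $f$ are connected curves of genus at least $1$, or abelian varieties, then $f$ is good.
\end{lem}
\begin{proof}
We may assume $S$ connected. Let $\mathcal U$ be the ind-connection on $X_s$ given by left translation on $\mathcal O(L)$. Right translation makes its cohomology an $L$-module. Since $L$ is normal, induction to $\pi(X)$ is exact and the evaluation map $\mathrm{Ind}\,N\to N$ is surjective. By base change,
\begin{equation}\label{eq-ind}
(\RdR^if_*\mathcal I_X)_s=\HdR^i(X_s,\mathcal I_X)=\mathrm{Ind}_L^{\pi(X)}\,\HdR^i(X_s,\mathcal U).
\end{equation}
We must show that $\mathcal U$ is acyclic.

\noindent\textit{Step 1}. We construct the universal extension of \cite[Theorem 4.2]{EH06} for constant coefficients. For a connection $\mathcal N$ on $S$, the map $\HdR^2(S,\mathcal N)\to\HdR^2(X,f^*\mathcal N)$ is injective: multiply by the top power of a relatively ample class and integrate along the fibers. Take $\mathcal N=(\RdR^1f_*\mathcal O)^\vee$. The Leray spectral sequence shows that the identity of $\RdR^1f_*\mathcal O$ lifts to an extension of $f^*\RdR^1f_*\mathcal O$ by $\mathcal O_X$. Its restriction to $X_s$ is the universal extension. Therefore the maximal vector quotient $\Ga^{2g}$ of $\pi(X_s)$ factors through $L$. Here $g$ is the genus, or the dimension of the abelian variety.

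\noindent\textit{Step 2: abelian varieties}. The group $\pi(X_s)$ is commutative, so it is the product of $\Ga^{2g}$ and a diagonalizable group. By Step 1 the kernel of $\pi(X_s)\to L$ is diagonalizable. So $\mathcal U$ is a direct summand of $\mathcal I_{X_s}$, which is acyclic by \cite{BN26}.

\noindent\textit{Step 3: curves, degree $2$}. Let $(\chi_1,\chi_2):L\to\Ga^2$ be surjective. Lifting unipotent elements, we find subgroups $U_1,U_2\cong\Ga$ of $L$ over the two axes. Let $\partial_1$ generate right translation by $U_1$, and let $\partial_2$ generate left translation by $U_2$, normalized by $\partial_j\chi_j=1$.

A locally nilpotent derivation of a $\mathbb Q$-algebra which takes the value $1$ is surjective. So we have an exact sequence of left $L$-modules
\begin{equation}\label{eq-der}
0\longrightarrow\ker\partial_1\longrightarrow\mathcal O(L)\xrightarrow{\ \partial_1\ }\mathcal O(L)\longrightarrow0.
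\end{equation}
The algebras $\ker\partial_1$ and $\mathcal O(L)$ contain $\chi_2$, so $\partial_2$ is surjective on both. Their $L$-coinvariants thus vanish. By Poincar\'e duality, so does their $\HdR^2$ on $X_s$.

\noindent\textit{Step 4: curves, degree $1$}. By Step 3 and \eqref{eq-der}, $\partial_1$ is surjective on $\HdR^1(X_s,\mathcal U)$. It therefore suffices to show that $L$ acts trivially on this space.

For a connection $\mathcal N$ on $S$, the object $\mathcal I_X\otimes f^*\mathcal N$ is injective, so its $\HdR^1$ on $X$ is zero. The Leray spectral sequence gives an injection
$$\HdR^0(S,\RdR^1f_*\mathcal I_X\otimes\mathcal N)\hookrightarrow\HdR^2(S,\RdR^0f_*\mathcal I_X\otimes\mathcal N),$$
which commutes with right translation by $L(k)$. This group acts trivially on $\RdR^0f_*\mathcal I_X=\mathcal I_S$. As $\mathcal N$ is arbitrary, it acts trivially on $\RdR^1f_*\mathcal I_X$. By \eqref{eq-ind}, $\HdR^1(X_s,\mathcal U)$ is a quotient of the fiber of this ind-connection.
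\end{proof}

\begin{thm}\label{thm-tower}
Let $f$ be as in Theorem \ref{intro-3}. Then $f$ is good. Hence the maps \eqref{eq-beta} are isomorphisms of $\pi(S)$-modules for all $i$ and all absolute connections $\mathcal V$.
\end{thm}
\begin{proof}
Combine Lemmas \ref{lem-formal} and \ref{lem-basic}.
\end{proof}

\subsection{An application}
\begin{prop}\label{prop-total}
Let $f$ have connected fibers and let $S$ be de Rham $K(\pi,1)$. Then $f$ is good if and only if $X$ is de Rham $K(\pi,1)$.
\end{prop}
\begin{proof}
For an ind-connection $\mathcal N$ on $S$, the object $\mathcal N\otimes\mathcal I_S$ is acyclic and its space of horizontal sections is $\mathcal N_s$. The Leray spectral sequence gives
$$\HdR^i(X,\mathcal I_X\otimes f^*\mathcal I_S)\cong(\RdR^if_*\mathcal I_X)_s.$$
The left side is a direct sum of a non-empty family of copies of $\HdR^i(X,\mathcal I_X)$.
\end{proof}

In particular, the total space of a smooth projective family of curves of genus at least $1$ over an affine curve is de Rham $K(\pi,1)$. One needs neither a section nor to shrink the base.

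\begin{cor}\label{cor-square}
Let $f$ be as in Theorem \ref{intro-3}, with $S$ an affine curve and with a section. Then all maps in \eqref{eq-square} are bijective. The map $\gamma^i$ is bijective for every finite representation of $\pi^{\geom}(X/S)$, and $\delta^i$ for every coherent connection on $X/S$.
\end{cor}
\begin{proof}
Theorem \ref{thm-tower}, applied over a point, shows that the closed fibers are de Rham $K(\pi,1)$ over every algebraically closed extension of $k$. So $\delta^i$ is bijective by Theorems \ref{thm-serre} and \ref{thm-main}. The map $\beta^i$ is bijective because $f$ is good.

Let $\mathcal V$ correspond to a finite representation of $\pi^{\geom}(X/S)$. By \cite[Corollary 4.3.6]{HBB26} it is a quotient of an absolute connection $\mathcal E$. The kernel $\mathcal V'$ is again such a representation. Since $f$ is good, $\mathcal E\otimes\mathcal I_X$ is acyclic on $X/S$, and
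$$\HdR^i(X/S,\mathcal V\otimes\mathcal I_X)\cong\HdR^{i+1}(X/S,\mathcal V'\otimes\mathcal I_X)\qquad(i>0).$$
De Rham cohomology vanishes in large degrees, so these groups are zero by descending induction. Thus $\mathcal V$ is effaced in the $\pi^{\geom}(X/S)$-module $\mathcal V\otimes\mathcal I_X$. As in Lemma \ref{lem-efface}, $\delta^i\gamma^i$ is bijective. Hence so are $\gamma^i$ and $\alpha^i$.
\end{proof}

\appendix
\section{The splitting theorem}

\subsection{Hyperk\"ahler geometry of the moduli space}
Fix $s\in S(\CC)$; we may assume $\dim X_s>0$. Let $C\subset X_s$ be a smooth complete intersection curve for a power of the relatively ample bundle. Let $N$ and $N_\Hod$ be the analogues of $M_s$ and $M_{\Hod,s}$ for $C$. By the Lefschetz theorem, restriction is a closed embedding of character varieties $M_s\subset N$. It commutes with $E\mapsto E(\lambda)$, because harmonic metrics are pluriharmonic. We use the following facts \cite{Hi87}, \cite[\S\S2--4]{Si97}; the letter $c$ denotes various positive constants.
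\begin{itemize}
\item[(H1)] The locus $N^{\mathrm{st}}$ of simple tuples is hyperk\"ahler, with Dolbeault structure $I$ and de Rham structure $J$. The holomorphic symplectic forms are $\sigma_I=\omega_J+i\omega_K$ and $\sigma_J=\omega_K+i\omega_I$. The stable part of $N_\Hod$ is the twistor space over $\mathbb A^1$, and the $E(\lambda)$ are the twistor lines.
\item[(H2)] A suitable positive multiple $\mu$ of $\|\theta\|_{L^2}^2$, where $\theta$ is the Higgs field, is a proper continuous function on $N$. Its gradient flow is $\theta\mapsto e^t\theta$. The field $\xi=I\nabla\mu$ generates an isometric circle action, and $\mathcal L_\xi\sigma_I=i\sigma_I$.
\item[(H3)] The form $\sigma_J$ is a constant multiple of $(a,b)\mapsto\int_C\mathrm{tr}(a\cup b)$. Its periods lie in $\mathbb Q\epsilon$ for some $\epsilon\in\CC^*$. Indeed, by Chern--Weil theory its integral over a surface $\Sigma$ is a fixed multiple of $\int_{\Sigma\times C}\mathrm{ch}_2$ of the family of bundles, cf. \cite{AB83}.
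\item[(H4)] Write $tE$ for the result of scaling $\theta$ by $t$. Then $\mu(tE)\leq c$ for $0<t\leq(1+\sqrt{\mu(E)})^{-1}$. If $\rho$ is a monodromy representation of $E$, and $\|\rho\|$ is its largest norm on a fixed finite symmetric generating set, then $\sqrt{\mu(E)}\leq c(1+\log\|\rho\|)$.
\end{itemize}
For the first part of (H4), the coefficients $a_j$ of the characteristic polynomial of $\theta$ satisfy $\int_C|a_j|^{2/j}\leq c\mu$. So $tE$ has bounded image under the Hitchin map, which is proper. For the second part, the harmonic metric minimizes energy among equivariant maps, and a piecewise geodesic equivariant map has Lipschitz constant at most $c\log\|\rho\|$.

\subsection{Proof of Theorem \ref{thm-split}}
In Steps 1--4 we work in the fiber over $s$, inside the moduli spaces of $C$, and omit $s$ from the notation. Let $B^\circ$ be the set of smooth points of $B$ which are simple tuples and lie outside the closure of $\phi(\bar Z\setminus Z)$. It is a dense Zariski open subset of $B$. Put $Z^\circ=Z\cap\phi^{-1}(B^\circ)$. Then $(\phi,\mu):Z^\circ\to B^\circ\times\mathbb R$ is proper. Write $\mu_B$ for the function $\mu$ of the tuple $V$.

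For a set $D$ of tuples, let $D_\Hod$ be the union of the lines $E(\lambda)$ with $E\in D$. Cohomology has constant dimension along these lines. By (M3), $Z_\Hod$ is therefore the image of a connected component of a constructible $\Gm$-stable subset of $M_{\Hod,s}$. So it is constructible and $\Gm$-stable. The operation $D\mapsto D_\Hod$ commutes with closure and projection. The smooth points of an analytic set are those where it is a $C^\infty$ submanifold, so they do not depend on $\lambda$. It follows that $\bar Z_\Hod$, $B_\Hod$, $B^\circ_\Hod$ and $Z^\circ_\Hod$ are also constructible and $\Gm$-stable.

\medskip\noindent\textit{Step 1}. We show that $Z^\circ\to B^\circ$ is a flat bundle.

The submanifold $Z\subset N^{\mathrm{st}}$ is complex for both $I$ and $J$. Its second fundamental form satisfies $IJ\,b(x,y)=b(Ix,Jy)=JI\,b(x,y)$, so it vanishes. Hence $d\phi$ is parallel on $Z$. Its kernel and the orthogonal complement $\mathcal H$ of the kernel are parallel quaternionic subbundles, and
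\begin{equation}\label{eq-lip}
|v|^2\leq c\,|d\phi(v)|^2\qquad(v\in\mathcal H).
\end{equation}
So $Z$ is locally a product of two hyperk\"ahler manifolds, a fiber of $\phi$ and a leaf of $\mathcal H$. Note that $\mathcal H$ is also the $\sigma_J$-orthogonal of $\ker d\phi$. The circle action preserves both foliations. Therefore $\xi$ is locally a sum of vector fields on the two factors, and $\mu$ is locally a sum of functions on them.

Since $d\phi(\nabla\mu)=\nabla\mu_B$, inequality \eqref{eq-lip} gives $|d\mu(v)|\leq c\,|\nabla\mu_B|\,|d\phi(v)|$ for $v\in\mathcal H$. So $\mu$ stays bounded along the horizontal lift of a compact path in $B^\circ$. By properness these lifts exist for all time. Parallel transport between fibers preserves the metric, $I$, $J$ and $d\mu$.

Let $m(z)$ be the minimum of $\mu$ on the connected component of the fiber through $z$. It follows that $\mu-m$ is constant on leaves, and that $\nabla m$ is the horizontal part of $\nabla\mu$.

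\medskip\noindent\textit{Step 2}. We show that the holonomy group is finite.

A fiber has finitely many components, so it suffices to consider the holonomy of loops which preserve a component $F$. It lies in the group $\mathcal G$ of isometries of $F$ preserving $I$, $J$ and $\mu$. This is a compact Lie group, because $\mu|_F$ is proper. Let $\mathfrak g$ be its Lie algebra.

\noindent\textbf{Claim}. \textit{The map $\Phi:\mathfrak g\to\HH^1(F,\CC)$, $v\mapsto[\iota_v\sigma_J]$, is injective.}

\noindent\textit{Verification}. Let $g_t$ be the gradient flow of $\mu|_F$ for $t\leq0$, and let $\xi_F$ be the vertical part of $\xi$. It commutes with $v$. Put $w=\sigma_I(\xi_F,v)$. By (H2) and Cartan's formula, $dw=-i\,\iota_v\sigma_I$. Hence
$$d(\operatorname{Re}w)=\iota_v\omega_K,\qquad w\circ g_t=e^tw.$$
Let $z\in F$ and $e^t=(1+\sqrt{\mu(z)})^{-1}$. The points $g_tz$ and $e^tz$ lie on the same leaf. So $\mu(g_tz)-\min_F\mu\leq\mu(e^tz)\leq c$ by (H4). Thus $g_tz$ lies in a fixed compact subset of $F$, and $|w|\leq c(1+\sqrt\mu)$ on $F$.

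Suppose that $\iota_v\sigma_J=dH$. Then $H$ is $J$-holomorphic, and $\operatorname{Re}H-\operatorname{Re}w$ is constant. Pull $H$ back to the preimage of $F$ in the representation variety, which is smooth, connected and algebraic. There $|\operatorname{Re}H|\leq c(1+\log\|\rho\|)$ by (H4). On any smooth algebraic curve mapping to this preimage, $e^{\varepsilon H}$ therefore extends holomorphically across the points at infinity, for small $\varepsilon>0$. So it is constant. Hence $H$ is constant and $v=0$. \hfill$\triangleleft$

The map $\Phi$ kills brackets, so the identity component $\mathcal G^0$ is a torus. Suppose that $\exp(v)$ is the holonomy of a loop in $B^\circ$, and let $\ell$ be a loop in $F$. Parallel transport of $\ell$ sweeps out a cylinder on which $\sigma_J$ vanishes. Close it up with the cylinder $\exp(tv)\ell$, $0\leq t\leq1$. The integral of $\sigma_J$ over the resulting torus is $\pm\int_\ell\iota_v\sigma_J$. By (H3),
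$$v\in\mathfrak g_{\mathbb Q}:=\Phi^{-1}\big(\epsilon\,\HH^1(F,\mathbb Q)\big).$$
Taking the constant loop in $B^\circ$, we see that $\mathfrak g_{\mathbb Q}$ contains the lattice $\ker(\exp)$. By the Claim, $\dim_{\mathbb Q}\mathfrak g_{\mathbb Q}\leq\dim_{\mathbb R}\mathfrak g$. So $\mathfrak g_{\mathbb Q}$ is the rational span of this lattice, and $\exp(v)$ has finite order.

The holonomy group is finitely generated, as $\pi_1(B^\circ)$ is. Its intersection with $\mathcal G^0$ has finite index and is abelian and torsion. So it is finite.

\medskip\noindent\textit{Step 3}. We bound the energy along leaves.

Let $\mathcal R^\circ\subset Z^\circ\times Z^\circ$ be the set of pairs of points on a common leaf. By Step 2 it is closed, and is locally a finite union of hyperk\"ahler submanifolds. It is finite and surjective over $Z^\circ\times B^\circ$. By \eqref{eq-lip},
$$\frac{d}{dt}m(e^tz)=|\nabla m|^2\leq c\,|\nabla\mu_B|^2=c\,\frac{d}{dt}\mu_B(e^t\phi(z)).$$
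Integrate over $t\leq0$. By (H4) we get $m(z)\leq c(1+\mu_B(\phi(z)))$. Since $\mu-m$ is constant on leaves and $m\geq0$,
\begin{equation}\label{eq-energy}
\mu(z')\leq\mu(z)+c\big(1+\mu_B(\phi(z'))\big)\qquad\text{for }(z,z')\in\mathcal R^\circ.
\end{equation}
Let $\mathcal R_s$ be the closure of $\mathcal R^\circ$ in $\bar Z\times\bar Z$ for the classical topology. By \eqref{eq-energy}, it is proper, and hence surjective, over $\bar Z\times B$.

\medskip\noindent\textit{Step 4}. We show that $\mathcal R_s$ is algebraic for the de Rham structure.

By (H1), $\mathcal R^\circ_\Hod$ is a closed analytic subset of $(Z^\circ\times Z^\circ)_\Hod$. It is stable under the circle, hence under $\CC^*$. If $d$ is the order of the holonomy group, it is described by a $\CC^*$-equivariant holomorphic map
$$\psi:(Z^\circ\times B^\circ)_\Hod\longrightarrow\mathrm{Sym}^d(\bar Z_\Hod).$$
Let $\tilde D$ be the normalization of $(\bar Z\times B)_\Hod$. Over $\lambda=1$ the target is analytically a closed subvariety of an affine space, and $\psi$ is locally bounded by \eqref{eq-energy}. By Riemann's theorem and equivariance, $\psi$ extends holomorphically to the part of $\tilde D$ over $\lambda\neq0$. It is also defined on a dense Zariski open subset of the fiber over $\lambda=0$. So it is defined outside codimension two. The target is quasi-projective, so by Levi's extension theorem $\psi$ is meromorphic on $\tilde D$.

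Therefore the closure of $\mathcal R^\circ_\Hod$ is a $\CC^*$-stable analytic subset of $(N\times N)_\Hod$, with fiber $\mathcal R_s$ over $\lambda=1$. Simpson's compactification of $N\times N$ is the quotient by $\Gm$ of the complement of the nilpotent cone in $(N\times N)_\Hod$ \cite[\S11]{Si97}. Our subset defines a closed analytic subset of it, which is algebraic by Chow's theorem. So $\mathcal R_s$ is algebraic. Its fibers over $\bar Z\times B$ are compact analytic subsets of a character variety, so they are finite.

\medskip\noindent\textit{Step 5}. We now let $s$ vary, and put $\mathcal R=\bigcup_s\mathcal R_s\subset\bar Z\times_S\bar Z$.

By Step 1 and (H3), $\mathcal H$ is the orthogonal of $\ker d\phi$ for the cup product pairing attached to the relatively ample class. This description is topological. So $\mathcal R$ is locally constant. In particular it is a closed analytic subset with finitely many irreducible components, and is finite and surjective over $(\bar Z\times_SB)^{\mathrm{an}}$.

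The same description of $\mathcal H$ is algebraic in de Rham cohomology. By Step 4, $\mathcal R_s$ is the Zariski closure of the set of pairs which lie on a smooth connected closed algebraic subvariety of $Z_s^\circ$ with tangent bundle $\mathcal H$. Hence $\mathcal R$ is stable under $\mathrm{Aut}(\CC/k_0)$, for a countable algebraically closed field $k_0$ over which all our data are defined.

We conclude by an argument familiar from Hodge loci, cf. \cite{Vo07}. The orbit of a point under $\mathrm{Aut}(\CC/k_0)$ is classically dense in its Zariski closure over $k_0$. So the closed set $\mathcal R$ is a countable union of algebraic subvarieties. By Baire's theorem each irreducible component of $\mathcal R$ is one of them. Thus $\mathcal R$ is algebraic. \hfill$\Box$

\end{document}
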